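\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\title{A short construction of geodesics for generalised Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao Chen, Ghosh and Nie constructed smooth $\epsilon$-geodesics in the space of potentials defined by a right-Noetherian polynomial. Their proof rests on Xiuxiong Chen's existence theorem, on Lin's a priori estimates, and on a blow-up argument. We give a short proof which uses none of these. The estimates come from the supporting hyperplanes of one convex set and from the Poisson--Jensen formula in a disc. We then deduce their theorems on the $J$-functional and the $d_p$ distance.
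\end{abstract}

\tableofcontents

\section{Introduction}

Xiuxiong Chen \cite{Chen} joined any two K\"ahler potentials by a weak geodesic, which he obtained as a limit of smooth solutions of nondegenerate equations, the $\epsilon$-geodesics. Collins and Yau \cite{CY} carried this out for the hypercritical Leung--Yau--Zaslow (LYZ) equation. Gao Chen, Ghosh and Nie \cite{CGN} then constructed $\epsilon$-geodesics for all polynomials that are right-Noetherian in the sense of Lin \cite{LinConvex}. Their geodesics are used in \cite{CGW} to relate solvability to coerciveness. The purpose of this paper is to simplify their construction.

We keep the notation of \cite{CGN}. Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $\chi$ be a smooth closed real $(1,1)$-form, and write $\chi_\varphi=\chi+\ii\partial\bar\partial\varphi$. For $i=1,2$, let
\[
f_i(x)=\sum_{k=0}^n c_k^{(i)}\binom nk x^k,\quad
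g_i(\mu)=\sum_{k=0}^n c_k^{(i)}\sigma_k(\mu),\quad
g_i(\chi_\varphi)=\sum_{k=0}^n c_k^{(i)}\binom nk\chi_\varphi^k\wedge\omega^{n-k},
\]
with $c_n^{(i)}=1$ and $c_{n-1}^{(2)}=0$. Suppose that $f_2$ is right-Noetherian. This notion and the sets $\Upsilon$, $\Upsilon^1$ are recalled in Section~\ref{SecPrelim}. The admissible potentials form the space
\[
\HH=\{\varphi\in C^\infty(X,\RR):\chi_\varphi\in\Upsilon_{g_2}(\omega)\}.
\]
Put $\tilde c_k=c^{(2)}_{k-1}$ for $1\le k\le n+1$, and
\[
\tilde f(x)=\sum_{k=0}^{n+1}\tilde c_k\binom{n+1}kx^k,\qquad
\tilde g(\lambda)=\sum_{k=0}^{n+1}\tilde c_k\sigma_k(\lambda).
\]
Thus $\tilde f'=(n+1)f_2$. We fix any $\tilde c_0$ for which $\tilde f$ is strictly right-Noetherian, that is, for which $\tilde f$ is negative at the largest root of $f_2$.

Let $\mathcal A=\{1<|z_0|<e\}$, $t=\log|z_0|$ and $\XX=X\times\mathcal A$. Forms on $X$ are identified with their pullbacks to $\XX$. We write $D,\bar D$ for the operators $\partial,\bar\partial$ of $\XX$, a dot for $\partial_t$, and $\omega_\epsilon=\omega+\epsilon^2\ii dz_0\wedge d\bar z_0$. An \emph{$\epsilon$-geodesic} from $\varphi_0$ to $\varphi_1$ is a function $\varphi\in C^\infty(\overline\XX,\RR)$, equal to $\varphi_0$ at $t=0$ and to $\varphi_1$ at $t=1$, such that $\alpha=\chi+\ii D\bar D\varphi$ satisfies
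\begin{equation}\label{EpsGeodesic}
\sum_{k=0}^{n+1}\tilde c_k\binom{n+1}k\alpha^k\wedge\omega_\epsilon^{n+1-k}=0,\qquad \alpha\in\Upsilon^1_{\tilde g}(\omega_\epsilon).
\end{equation}

The main theorem is Theorem 1.1 of \cite{CGN}.

\begin{thm}\label{MainThm1}
Any $\varphi_0,\varphi_1\in\HH$ are joined, for every $\epsilon>0$, by a unique smooth $\epsilon$-geodesic $\varphi_\epsilon$. It is $S^1$-invariant, $|\varphi_\epsilon|+|\dot\varphi_\epsilon|$ is bounded uniformly for $0<\epsilon\le1$, and $\varphi_{\epsilon_1}\ge\varphi_{\epsilon_2}$ whenever $0<\epsilon_1\le\epsilon_2$.
\end{thm}

Like \cite{Chen,CGN}, we use the continuity method and bound the complex Hessian by the square of the gradient. The proof becomes shorter in three places.
\begin{enumerate}
\item In \cite{CGN} the polynomial is deformed to the Monge--Amp\`ere one. This requires Chen's theorem at the starting point and Lin's dominance theorem along the way. We keep the polynomial fixed and move the background form along a segment, starting from the solution $0$.
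\item The Hessian estimates of \cite{CGN} import a subsolution lemma, two further inequalities and the whole interior estimate from \cite{LinSolve}, and they treat large and bounded eigenvalues separately. We use only the two inequalities \eqref{TwoInequalities}, which hold at every point and say that a convex set lies on one side of its tangent plane. The interior estimate is then proved in full in half a page, without differentiating eigenvalues.
\item There is no blow-up. If $K$ and $G$ are the sizes of the complex Hessian and of the gradient, a lemma in one complex variable gives $G^2\le CK/\log K$. Together with $K\le CG^2$, this bounds $K$.
\end{enumerate}
Besides linear elliptic theory, the proof of Theorem~\ref{MainThm1} quotes two results, both also used in \cite{CGN}: Lin's algebraic theorem on the set $\Upsilon$, and the Evans--Krylov estimate.

We also deduce the other two theorems of \cite{CGN}. Here the arguments are those of \cite{CGN} and \cite{Chen}, in condensed form. The weak geodesic, the functionals and the distance $d_p$ are defined in Sections~\ref{SecExistence}--\ref{SecDistance}.

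\begin{thm}\label{MainThm2}
Suppose that $f_1$ is also right-Noetherian and that $f_2\prec f_1$. Along the weak geodesic between two points of $\HH$, the functional $I_2$ is affine, and $J_1$ is convex and Lipschitz.
\end{thm}

\begin{thm}\label{MainThm3}
For $1\le p<\infty$ and $\varphi_0,\varphi_1\in\HH$, we have $d_p(\varphi_0,\varphi_1)=\lim_{\epsilon\to0}\length_p(\varphi_\epsilon)$ and
\[
d_p^p(\varphi_0,\varphi_1)\ge\max\Big\{\int_{\{\varphi_0\ge\varphi_1\}}(\varphi_0-\varphi_1)^pg_2(\chi_{\varphi_0}),\ \int_{\{\varphi_1\ge\varphi_0\}}(\varphi_1-\varphi_0)^pg_2(\chi_{\varphi_1})\Big\}.
\]
\end{thm}

Several of our tools have a history. The view of a concave equation as the boundary of a convex set is developed by Krylov \cite{Krylov}. The boundary barrier is a reduced form of those of Guan \cite{Guan} and Chen \cite{Chen}. The use of off-diagonal third-order terms in the interior estimate follows Hou--Ma--Wu \cite{HMW} and Sz\'ekelyhidi \cite{Sze}, and it simplifies here because all eigenvalues are positive. Fang and Ma \cite{FMSpectral} recently applied Sz\'ekelyhidi's argument, followed by a blow-up, to right-Noetherian equations on closed manifolds. General Dirichlet theorems for concave equations appear in \cite{FGZ,Yuan}; we do not use them.

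Gradient estimates without blow-up are due to B\l ocki \cite{Blocki} for the Monge--Amp\`ere equation, and to Chu--Liu \cite{ChuLiu}, Guo--Song \cite{GuoSong} and Huang--Zhang--Zhang \cite{HZZ} for Hessian-type equations. Our third step is closest to \cite{ChuLiu}, where the Hou--Ma--Wu estimate is combined with a logarithmic modulus of continuity for the solution. Our Lemma~\ref{Disc} does not use the equation. It is a quantitative form of the Liouville argument of \cite{Chen,CJY}.

As in \cite{CGN}, our Hessian bound depends on $\epsilon$. Ghosh, Jin, Wang and Xu \cite{GJWX} have obtained uniform $C^{1,1}$ bounds, and versions of Theorems~\ref{MainThm2} and~\ref{MainThm3}, by a partial Legendre transform. They work with a regularization different from \eqref{EpsGeodesic}.

Section~\ref{SecPrelim} states the quoted results and their algebraic consequences. Section~\ref{SecEquation} linearises the equation, Section~\ref{SecPath} sets up the path, and Section~\ref{SecHessian} contains the estimates. Theorem~\ref{MainThm1} is proved in Section~\ref{SecExistence}, and Theorems~\ref{MainThm2} and~\ref{MainThm3} in Sections~\ref{SecFunctional} and~\ref{SecDistance}. Section~\ref{SecExamples} gives examples.

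\paragraph{Declaration on the use of AI.} This paper, including its proofs, was written by an AI system.

\section{Preliminaries}\label{SecPrelim}

\begin{defn}[Definition 2.1 of \cite{LinConvex}]
Write $r(h)$ for the largest real root of $h$. A monic polynomial $h$ of degree $m$ is \emph{right-Noetherian} if $r(h),\dots,r(h^{(m-1)})$ exist and form a nonincreasing sequence. It is \emph{strictly} right-Noetherian if, in addition, $r(h)>r(h')$.
\end{defn}

The polarization of $h=\sum c_k\binom mkx^k$ is $P=\sum c_k\sigma_k$ on $\RR^m$. It is symmetric, and affine in each variable. Let $\Upsilon_P$ be the component of $\{P>0\}$ containing $(x,\dots,x)$ for $x>r(h)$. For $S\subset\{1,\dots,m\}$ write $\partial_S=\prod_{i\in S}\partial_i$, and put
\[
\Upsilon_P^1=\{\partial_SP>0\text{ for all }S\ne\emptyset\}.
\]
For a real $(1,1)$-form $\beta$, the notation $\beta\in\Upsilon_P(\omega)$ means that the eigenvalues of $\omega^{-1}\beta$ lie in $\Upsilon_P$. We use it for other symmetric sets as well.

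\begin{thm}[Theorem 1.2, Lemma 2.5 and Theorem 3.1 of \cite{LinConvex}]\label{Lin}
If $h$ is right-Noetherian, then $\Upsilon_P=\Upsilon^1_P\cap\{P>0\}$, and this set is convex.
\end{thm}

Another proof is given by Theorem 8.2 of \cite{FMIdeal}. From now on, $\Upsilon=\Upsilon_{\tilde g}$, $\Upsilon^1=\Upsilon^1_{\tilde g}$ and $r_0=r(\tilde f)$, so that $(r_0,\dots,r_0)\in\partial\Upsilon$. Subscripts on $\tilde g$ denote partial derivatives.

\begin{lem}\label{Algebra}
The following statements hold.
\begin{enumerate}
\item $\overline\Upsilon\subset\Upsilon^1\subset(0,\infty)^{n+1}$, and $\partial\Upsilon=\Upsilon^1\cap\{\tilde g=0\}$.
\item A Hermitian matrix has eigenvalues in $\Upsilon$ if and only if its diagonal in every unitary basis lies in $\Upsilon$. These matrices form a convex set, stable under adding semipositive matrices. The same holds for $\overline\Upsilon$.
\item Let $\lambda\in\partial\Upsilon$. Then $\sum\tilde g_i(\lambda)(\lambda'_i-\lambda_i)\ge0$ for all $\lambda'\in\overline\Upsilon$. If $\eta\in\mathbb C^{n+1}$ and $\sum\tilde g_i(\lambda)\eta_i=0$, then $\sum\tilde g_{ij}(\lambda)\eta_i\bar\eta_j\le0$.
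\item If $(a,\mu)\in\overline\Upsilon$, then $\mu\in\Upsilon_{g_2}$. If $\mu\in\Upsilon_{g_2}$, then $(a,\mu)\in\Upsilon$ for large $a$, locally uniformly in $\mu$, and $\tilde g(0,\mu)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For small $\delta>0$, the polynomial $\tilde f+\delta$ is still right-Noetherian. The set $\overline\Upsilon$ is connected and $\tilde g+\delta>0$ on it, so $\overline\Upsilon\subset\Upsilon_{\tilde g+\delta}\subset\Upsilon^1$. Since $\tilde c_n=0$, the functions $\partial_S\tilde g$ with $|S|=n$ are the coordinates $\lambda_i$, which gives the second inclusion. The formula for $\partial\Upsilon$ follows because $d\tilde g\neq0$ on the open set $\Upsilon^1$.

(2) By Schur's theorem, the diagonal is a convex combination of permutations of the eigenvalue vector. This gives the equivalence, and hence the convexity. Taylor's formula for each $\partial_S\tilde g$ shows that $\Upsilon+[0,\infty)^{n+1}\subset\Upsilon$, which gives the stability.

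(3) The first claim holds because $\tilde g\ge0$ on the segment from $\lambda$ to $\lambda'$. For the second we may take $\eta$ real. The line $\lambda+r\eta$ lies in a supporting hyperplane, so it misses the open set $\Upsilon$. For small $|r|$ it stays in $\Upsilon^1$, so $\tilde g(\lambda+r\eta)\le0=\tilde g(\lambda)$.

(4) We have $\tilde g(a,\mu)=ag_2(\mu)+\tilde g(0,\mu)$. Applying each $\partial_S$ gives the two assertions on membership. If we then decrease $a$, we reach $\partial\Upsilon$ at some $a_0>0$ by (1). Hence $\tilde g(0,\mu)=-a_0g_2(\mu)<0$.
\end{proof}

For any square matrix $H$, let $\tilde g(H)$ be the value of $\tilde g$ at its eigenvalues. Since $\sigma_k(H)$ is the sum of the principal $k\times k$ minors,
\begin{equation}\label{Minors}
\tilde g(\operatorname{diag}\lambda+E)=\sum_S\partial_S\tilde g(\lambda)\det E_S,
\end{equation}
where $E_S$ is the principal submatrix indexed by $S$ and $\det E_\emptyset=1$.

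We use the Evans--Krylov estimate in the following form. See Theorems 6.6 and 8.1 of \cite{CC} for the interior, and Theorems 1.2 and 1.4 of \cite{SS} for the boundary.

\begin{thm}\label{EK}
Let $U\subset\RR^d$ be a bounded domain and $T$ a smooth, relatively open, possibly empty part of $\partial U$. Let $\Phi(N,x)$ be concave and uniformly elliptic in the symmetric matrix $N$, with $|\Phi(N,x)-\Phi(N,y)|\le C|x-y||N|$. There is $\gamma\in(0,1)$ such that every solution $u\in C^2(U\cup T)$ of $\Phi(\nabla^2u,x)=0$ is bounded in $C^{2,\gamma}$ on each compact subset of $U\cup T$, in terms of $\Phi$, these sets, $\sup|u|$ and $\|u|_T\|_{C^3}$.
\end{thm}

The last input is needed only for Theorem~\ref{MainThm2}. Following Fang and Ma \cite{FMGarding}, $f_2\prec f_1$ means that $yf_2(x)+f_1(x)$ is a G\aa rding polynomial in their sense. By their Theorem 8.13 and Lemma 9.5, polarization preserves G\aa rding polynomials that involve all their variables. So $yg_2+g_1$ is G\aa rding. By their Theorem 6.14, this is equivalent to
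\begin{equation}\label{Proper}
\partial_j(g_1/g_2)\ge0\quad\text{on }\Upsilon_{g_2},\qquad 1\le j\le n.
\end{equation}

\section{The \texorpdfstring{$\epsilon$}{Epsilon}-Geodesic Equation}\label{SecEquation}

\subsection{Linearisation and comparison}

By Lemma~\ref{Algebra}(1), equation \eqref{EpsGeodesic} says exactly that $\alpha\in\partial\Upsilon(\omega_\epsilon)$. Let $\alpha$ be any smooth form with this property. Call holomorphic coordinates \emph{adapted} at a point if there $\omega_\epsilon$ is the identity and $\alpha$ is diagonal, with entries $\lambda_1\ge\dots\ge\lambda_{n+1}>0$. Put
\[
F_i=\frac{\tilde g_i(\lambda)}{\sum_k\tilde g_k(\lambda)},\qquad
F_{ij}=\frac{\tilde g_{ij}(\lambda)}{\sum_k\tilde g_k(\lambda)},\qquad
\LL u=\sum_iF_iu_{i\bar i}.
\]
Then $F_i>0$, $\sum F_i=1$, $F_{ij}\ge0$ and $F_{ii}=0$. By \eqref{Minors}, $\LL$ is the linearisation of the equation, divided by a positive smooth function. It is elliptic with no zeroth order term, so it obeys the maximum principle. Parts (2) and (3) of Lemma~\ref{Algebra} give
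\begin{equation}\label{Support}
\sum_iF_i\lambda_i\le\sum_iF_i\beta_{i\bar i}\qquad\text{for every }\beta\in\overline\Upsilon(\omega_\epsilon).
\end{equation}

\begin{lem}\label{Comparison}
If $\alpha\in\partial\Upsilon(\omega_\epsilon)$ and $\alpha+\ii D\bar Du\in\overline\Upsilon(\omega_\epsilon)$ on $\overline\XX$, then $u\le\max_{\partial\XX}u$.
\end{lem}

\begin{proof}
By \eqref{Support}, $\LL u\ge0$.
\end{proof}

\subsection{Invariant functions}

Let $\theta=Dt=dz_0/(2z_0)$, so that $\omega_\epsilon=\omega+4\epsilon^2e^{2t}\ii\theta\wedge\bar\theta$. For an $S^1$-invariant function $u$ and any $\delta>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\begin{split}
\ii D\bar Du&=\ii\partial\bar\partial u+\ii(\partial\dot u\wedge\bar\theta+\theta\wedge\bar\partial\dot u)+\ddot u\,\ii\theta\wedge\bar\theta\\
&\ge\ii\partial\bar\partial u-\delta\omega+\big(\ddot u-\delta^{-1}|\partial\dot u|_\omega^2\big)\ii\theta\wedge\bar\theta.
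\end{split}
\end{equation}

The next lemma is used only in Sections~\ref{SecFunctional} and~\ref{SecDistance}. In it, we take an $\omega$-unitary frame on $X$ in which $\chi_\varphi=\operatorname{diag}\mu$.

\begin{lem}\label{Acceleration}
An $S^1$-invariant $\epsilon$-geodesic $\varphi$ is a path in $\HH$. The function
\[
R=\ddot\varphi-\sum_j\frac{\partial_jg_2(\mu)}{g_2(\mu)}|\dot\varphi_j|^2
\]
is positive, and $\int_XR\,g_2(\chi_\varphi)=c\,\epsilon^2e^{2t}$ with $c$ independent of $\varphi$, $\epsilon$ and $t$.
\end{lem}

\begin{proof}
Complete the coframe by $2\epsilon e^t\theta$. The diagonal of $\alpha$ is then $(\ddot\varphi/(4\epsilon^2e^{2t}),\mu)$, so $\mu\in\Upsilon_{g_2}$ by Lemma~\ref{Algebra}(2),(4). Formula \eqref{Minors} at $(0,\mu)$ turns the equation into
\[
R\,g_2(\mu)=-4\epsilon^2e^{2t}\tilde g(0,\mu)>0.
\]
Finally, $g_2(\chi_\varphi)=g_2(\mu)\omega^n$, and $\int_X\tilde g(0,\mu)\omega^n=\sum_{k=0}^n\tilde c_k\binom nk\int_X\chi^k\wedge\omega^{n-k}$.
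\end{proof}

\section{The Path and the Zeroth Order Bound}\label{SecPath}

We use the usual quadratic subsolution, as in \cite{GJWX}. By Lemma~\ref{Algebra}(4), there are $a,\delta>0$ such that $(a,\mu)\in\Upsilon$ whenever $\mu$ is the eigenvalue vector of $\chi_{\varphi_0}-\delta\omega$ or $\chi_{\varphi_1}-\delta\omega$ at a point of $X$. Put
\begin{equation}\label{Subsolution}
\begin{gathered}
\overline\varphi=(1-t)\varphi_0+t\varphi_1,\qquad
\underline\varphi=\overline\varphi-Mt(1-t),\\
M=\frac1{2\delta}\sup_X|\partial(\varphi_1-\varphi_0)|_\omega^2+2e^2a\epsilon^2.
\end{gathered}
\end{equation}
By \eqref{CS},
\[
\beta_1:=\chi+\ii D\bar D\underline\varphi\ \ge\ (1-t)\chi_{\varphi_0}+t\chi_{\varphi_1}-\delta\omega+4a\epsilon^2e^{2t}\ii\theta\wedge\bar\theta.
\]
The right side is a convex combination of two forms in $\Upsilon(\omega_\epsilon)$. Hence $\beta_1\in\Upsilon(\omega_\epsilon)$ by Lemma~\ref{Algebra}(2).

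Fix $\epsilon$. For $s\in[0,1]$, consider the closed form $\beta_s=(1-s)r_0\omega_\epsilon+s\beta_1$ and the problem
\begin{equation}\label{Path}
\alpha=\beta_s+\ii D\bar Dv\in\partial\Upsilon(\omega_\epsilon),\qquad v|_{\partial\XX}=0.
\end{equation}
At $s=0$ it is solved by $v=0$. At $s=1$ it says that $\underline\varphi+v$ is an $\epsilon$-geodesic. By Lemma~\ref{Comparison}, a smooth solution is unique, and therefore $S^1$-invariant.

Fix $s_0\in(0,1)$. Until the end of Section~\ref{SecHessian}, $v$ is a smooth solution of \eqref{Path} with $s\in[s_0,1]$. Constants may depend on $\epsilon$, $s_0$ and the data, but not on $s$ or $v$.

Choose $\kappa_1>0$ with $\beta_1-\kappa_1\omega_\epsilon\in\Upsilon(\omega_\epsilon)$, and put $\kappa=s_0\kappa_1$. By convexity, $\beta_s-s\kappa_1\omega_\epsilon\in\Upsilon(\omega_\epsilon)$, so
\begin{equation}\label{Margin}
\beta_s-\kappa\omega_\epsilon\in\Upsilon(\omega_\epsilon).
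\end{equation}
Inserting this form and the form $r_0\omega_\epsilon$ in \eqref{Support}, we obtain
\begin{equation}\label{TwoInequalities}
\LL v\le-\kappa,\qquad\qquad \sum_iF_i\lambda_i\le r_0.
\end{equation}

The first inequality gives $v\ge0$, so $\dot v\ge0$ at $t=0$ and $\dot v\le0$ at $t=1$. Also $\ddot v\ge-C$, because $\alpha>0$. Therefore
\begin{equation}\label{Zeroth}
|\dot v|\le C,\qquad 0\le v\le C.
\end{equation}

\section{Complex Hessian and Gradient Estimates}\label{SecHessian}

Put
\[
G=1+\sup_{\XX}|Dv|_{\omega_\epsilon},\qquad K=2+\sup_{\XX}\lambda_1.
\]
In local coordinates, write $\Omega$ for the matrix of $\omega_\epsilon$, so that the equation is $\tilde g(\alpha\Omega^{-1})=0$. By compactness, each point of $X$ is the centre of a coordinate ball $U=\{|z|<1\}$ on whose closure $\omega$ is uniformly equivalent to the Euclidean metric and the data have uniformly bounded derivatives.

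\begin{lem}\label{Boundary}
On $\partial\XX$, we have $\lambda_1\le CG^2$.
\end{lem}

\begin{proof}
Let $\xi$ be a real coordinate vector field on such a ball $U$. Differentiate the equation along $\xi$ at a point of $U\times\mathcal A$. After a linear change to adapted coordinates, \eqref{Minors} gives
\[
\LL(\xi v)=\sum_iF_i\lambda_i\,\xi\Omega_{i\bar i}-\sum_iF_i\,\xi(\beta_s)_{i\bar i}.
\]
This is bounded, by \eqref{TwoInequalities}. Choose $C_1$ with $|\xi v|\le C_1G$. Since $\LL v\le-\kappa$ and $\LL|z|^2\le C$, the functions
\[
w=C_2Gv+C_1G|z|^2\pm\xi v
\]
satisfy $\LL w\le0$ for a large constant $C_2$. They are nonnegative where $|z|=1$, and also on $U\times\partial\mathcal A$, where $v=\xi v=0$. So $w\ge0$ on $U\times\mathcal A$. At $z=0$ this reads $|\xi v|\le C_2Gv$. Divide by $t(1-t)$, let $t$ tend to $0$ or $1$, and use \eqref{Zeroth}. We get $|\partial\dot v|_\omega\le CG$ on $\partial\XX$.

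On $\partial\XX$ we have $\partial\bar\partial v=0$. If $\ddot v\ge\kappa^{-1}|\partial\dot v|_\omega^2$ at a boundary point, then $\alpha\ge\beta_s-\kappa\omega_\epsilon$ there by \eqref{CS}. By \eqref{Margin}, the eigenvalues of $\alpha$ would lie in the open set $\Upsilon$, contrary to \eqref{Path}. Hence $\ddot v\le CG^2$ on $\partial\XX$, which bounds the trace of the positive form $\alpha$ by $CG^2$.
\end{proof}

\begin{prop}\label{Interior}
$K\le CG^2$.
\end{prop}

\begin{proof}
Let $C_0$ bound the curvature of $\omega_\epsilon$, put $A=(2C_0+1)/\kappa$, and let $\log\lambda_1-Av$ attain its maximum at $q\in\overline\XX$. Since $v$ is bounded, it suffices to show that $\lambda_1(q)\le CG^2$. By Lemma~\ref{Boundary}, we may assume that $q$ is an interior point.

Take adapted coordinates at $q$ which are normal for $\omega_\epsilon$. We have $\alpha_{1\bar1}/\Omega_{1\bar1}\le\lambda_1$, with equality at $q$. So the smooth function $\log(\alpha_{1\bar1}/\Omega_{1\bar1})-Av$ has a local maximum at $q$. At this point, $\partial_i\alpha_{1\bar1}=A\lambda_1v_i$, and applying $\LL$ gives
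\begin{equation}\label{Maximum}
0\ge\frac1{\lambda_1}\sum_iF_i\,\partial_i\partial_{\bar i}\alpha_{1\bar1}-A^2\sum_iF_i|v_i|^2-C_0+A\kappa.
\end{equation}

Put $T_{ij}=\partial_1\alpha_{i\bar j}$. As $\alpha$ is closed, $T_{i1}=A\lambda_1v_i$ and $\partial_1\partial_{\bar1}\alpha_{i\bar i}=\partial_i\partial_{\bar i}\alpha_{1\bar1}$. Apply $\partial_1$ and $\partial_1\partial_{\bar1}$ to the equation at $q$. Only the terms of \eqref{Minors} with $|S|\le2$ contribute, and we find $\sum F_iT_{ii}=0$ and
\[
\sum_iF_i\,\partial_i\partial_{\bar i}\alpha_{1\bar1}
=\sum_iF_i\lambda_i\,\partial_1\partial_{\bar1}\Omega_{i\bar i}
-\sum_{i,j}F_{ij}T_{ii}\overline{T_{jj}}
+\sum_{i,j}F_{ij}|T_{ij}|^2.
\]
The first sum on the right is at least $-C_0\lambda_1$. The second sum is nonpositive by Lemma~\ref{Algebra}(3). In the third we keep only $j=1$. Since $\tilde g$ is symmetric and affine in each variable,
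\[
F_i-F_1=(\lambda_1-\lambda_i)F_{i1}\le\lambda_1F_{i1}.
\]
Consequently,
\[
\frac1{\lambda_1}\sum_iF_i\,\partial_i\partial_{\bar i}\alpha_{1\bar1}\ge-C_0+A^2\sum_i(F_i-F_1)|v_i|^2.
\]
Substituting in \eqref{Maximum}, we obtain $1=A\kappa-2C_0\le A^2F_1G^2$. But $F_1\lambda_1\le r_0$ by \eqref{TwoInequalities}. Hence $\lambda_1(q)\le r_0A^2G^2$.
\end{proof}

Ordinary interpolation gives $G^2\le CK$, which just fails to close the estimate. Subharmonicity improves it by a logarithm.

\begin{lem}\label{Disc}
Let $u$ be smooth on the closed unit disc in $\mathbb C$, with $|u|\le m$ and $0\le\Delta u\le\Lambda$, where $\Lambda>1$. Then
\[
|\nabla u(0)|\le(1+10m)\sqrt{\Lambda/\log\Lambda}.
\]
\end{lem}

\begin{proof}
Let $d\nu=\frac1{2\pi}\Delta u\,dx\,dy$ and $0<\rho<1$. Jensen's formula gives $\int\log(1/|\zeta|)\,d\nu\le2m$. Since $\nu\ge0$, it follows that $\nu(\{|\zeta|<\rho\})\le2m/\log(1/\rho)$. On the disc of radius $\rho$, the Poisson--Jensen formula reads
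\[
u(z)=h(z)+\int_{|\zeta|<\rho}\log\Big|\frac{\rho(z-\zeta)}{\rho^2-\bar\zeta z}\Big|\,d\nu(\zeta),
\]
where $h$ is harmonic and $|h|\le m$. At $z=0$, the gradient of the kernel has length $|\zeta|^{-1}-|\zeta|\rho^{-2}\le|\zeta|^{-1}$, and $|\nabla h|\le2m/\rho$. Splitting the integral at $|\zeta|=r$, we get
\[
|\nabla u(0)|\le\frac{2m}\rho+\Lambda r+\frac{2m}{r\log(1/\rho)}.
\]
Take $\rho=\Lambda^{-1/4}$ and $r=(\Lambda\log\Lambda)^{-1/2}$, and use $\log\Lambda\le\sqrt\Lambda$.
\end{proof}

\begin{prop}\label{Hessian}
$K\le C$.
\end{prop}

\begin{proof}
On each slice $X\times\{z_0\}$ we have $-C\omega\le\ii\partial\bar\partial v\le CK\omega$. So Lemma~\ref{Disc} applies to $v+C|z|^2$ on the coordinate discs through the centre of each ball $U$, with $m$ bounded and $\Lambda$ a fixed large multiple of $K$. Together with $|\dot v|\le C$, this gives $G^2\le CK/\log K$. By Proposition~\ref{Interior}, $\log K\le C$.
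\end{proof}

\section{Existence of the Geodesics}\label{SecExistence}

\begin{proof}[Proof of Theorem~\ref{MainThm1}]
Let $\mathcal P$ be the set of $s\in[0,1]$ for which \eqref{Path} has a smooth solution. With zero boundary values, $\LL:C^{2,\gamma}\to C^\gamma$ is invertible. So the implicit function theorem solves $\tilde g=0$ near any $s\in\mathcal P$. The nearby solutions have eigenvalues in the open set $\Upsilon^1$, hence in $\partial\Upsilon$, and they are smooth by Schauder theory. Thus $\mathcal P$ is open, and contains some interval $[0,s_0]$ with $s_0>0$.

We show that $\mathcal P\cap[s_0,1]$ is closed. By Proposition~\ref{Hessian}, the matrix $H$ of $\alpha$ in a smooth local $\omega_\epsilon$-unitary frame lies in a fixed compact set $\Sigma$ of Hermitian matrices with eigenvalues in $\partial\Upsilon$. For $B\in\Sigma$, let $N_B$ be the gradient of $\tilde g$ at $B$. These matrices are bounded and uniformly positive definite. Moreover,
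\[
\min_{B\in\Sigma}\operatorname{tr}\big(N_B(H-B)\big)=0,
\]
since each term is nonnegative by Lemma~\ref{Algebra}(2),(3), and $B=H$ gives zero. Locally $\alpha=\ii D\bar Du$, where $u-v$ is a potential of $\beta_s$ with uniform smooth bounds. In real coordinates, the last display is a concave, uniformly elliptic equation for $u$ as in Theorem~\ref{EK}, and it does not depend on $s$. (Reductions of this kind appear in \cite{Wang,CJY}.) Hence $v$ is bounded in $C^{2,\gamma}(\overline\XX)$. Schauder estimates for the differentiated equation $\tilde g(\alpha\Omega^{-1})=0$ bound all higher derivatives, and closedness follows from the Arzel\`a--Ascoli theorem.

Therefore $1\in\mathcal P$, and $\varphi_\epsilon=\underline\varphi+v$ is the unique $\epsilon$-geodesic. It is $S^1$-invariant, and it is convex in $t$ because $\alpha>0$. So $\underline\varphi\le\varphi_\epsilon\le\overline\varphi$. Comparing derivatives at $t=0,1$ and using convexity again, we obtain
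\begin{equation}\label{Velocity}
|\dot\varphi_\epsilon-(\varphi_1-\varphi_0)|\le M.
\end{equation}
By \eqref{Subsolution}, these bounds are uniform for $\epsilon\le1$.

Finally, let $\epsilon_1\le\epsilon_2$. Replacing $\omega_{\epsilon_2}$ by the smaller metric $\omega_{\epsilon_1}$ can only increase the ordered eigenvalues of a positive form. Thus $\chi+\ii D\bar D\varphi_{\epsilon_2}\in\overline\Upsilon(\omega_{\epsilon_1})$, and Lemma~\ref{Comparison} gives $\varphi_{\epsilon_2}\le\varphi_{\epsilon_1}$.
\end{proof}

The \emph{weak geodesic} is the upper semicontinuous regularization $\varphi=(\sup_\epsilon\varphi_\epsilon)^*$, and $\varphi_t=\varphi(\cdot,t)$. By \eqref{Velocity}, the supremum is uniformly Lipschitz in $t$, so the regularization may be taken slice by slice. Hence, for each $t$, the functions $\varphi_\epsilon(\cdot,t)$ increase to $\varphi_t$ almost everywhere as $\epsilon\downarrow0$.

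We recall the convergence theorem of Bedford and Taylor \cite{BT}: if uniformly bounded $\chi$-plurisubharmonic functions $u_j$ increase almost everywhere to a $\chi$-plurisubharmonic function $u$, then $\chi_{u_j}^k\to\chi_u^k$ and $u_j\chi_{u_j}^k\to u\chi_u^k$ weakly. Applied on $\XX$, it shows that $\varphi$ solves the equation in \eqref{EpsGeodesic} with $\epsilon=0$, which is the geodesic equation.

\section{Convexity of the Functional}\label{SecFunctional}

For bounded $\chi$-plurisubharmonic $u$, let
\[
I_i(u)=\sum_{k=0}^n\frac{c_k^{(i)}}{k+1}\binom nk\sum_{j=0}^k\int_Xu\,\chi_u^j\wedge\chi^{k-j}\wedge\omega^{n-k},\qquad J_i=-I_i.
\]
Along a smooth path, $\frac d{dt}I_i(u)=\int_X\dot u\,g_i(\chi_u)$. Also $\partial_tg_i(\chi_u)=\ii\partial\bar\partial\dot u\wedge g_i'(\chi_u)$, where the closed form $g_i'(\chi_u)$ is the formal derivative of $g_i(\chi_u)$ with respect to $\chi_u$.

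\begin{proof}[Proof of Theorem~\ref{MainThm2}]
Put $Q_i=g_i/g_2$. Integrating by parts, and using the notation of Lemma~\ref{Acceleration}, we have
\begin{align*}
\frac{d^2}{dt^2}I_i(\varphi_\epsilon)
&=\int_X\Big(\ddot\varphi_\epsilon\,g_i(\mu)-\sum_j\partial_jg_i(\mu)|\dot\varphi_{\epsilon,j}|^2\Big)\omega^n\\
&=\int_X\Big(R\,Q_i(\mu)-\sum_j\partial_jQ_i(\mu)|\dot\varphi_{\epsilon,j}|^2\Big)g_2(\chi_{\varphi_\epsilon}).
\end{align*}
Here $Q_2=1$. By \eqref{Proper}, $\partial_jQ_1\ge0$, and so $Q_1(\mu)\le\lim_{r\to\infty}Q_1(\mu_1+r,\dots,\mu_n+r)=1$. By Lemma~\ref{Acceleration}, the function $I_2(\varphi_\epsilon)-\frac c4\epsilon^2e^{2t}$ is therefore affine in $t$, and $J_1(\varphi_\epsilon)+\frac c4\epsilon^2e^{2t}$ is convex. Since $\chi_{\varphi_\epsilon}>0$, we also have
\[
\Big|\frac d{dt}J_1(\varphi_\epsilon)\Big|\le\sup|\dot\varphi_\epsilon|\sum_{k=0}^n|c_k^{(1)}|\binom nk\int_X\chi^k\wedge\omega^{n-k},
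\]
which is bounded for $\epsilon\le1$. By the Bedford--Taylor theorem, $I_i(\varphi_\epsilon(\cdot,t))\to I_i(\varphi_t)$ for every $t$. The three properties pass to the limit.
\end{proof}

\section{The \texorpdfstring{$d_p$}{dp} Distance}\label{SecDistance}

For $\psi\in\HH$, set $\|u\|_{p,\psi}^p=\int_X|u|^pg_2(\chi_\psi)$. A piecewise smooth path $\psi_s$ in $\HH$ has $\length_p(\psi)=\int_0^1\|\partial_s\psi\|_{p,\psi_s}ds$, and $d_p(\varphi_0,\varphi_1)$ is the infimum of the lengths of paths from $\varphi_0$ to $\varphi_1$. The volume $V=\int_Xg_2(\chi_\psi)>0$ does not depend on $\psi$.

For a smooth family $\varphi(s,t)$ in $\HH$, define a first order operator $\nabla_s$ by
\[
(\nabla_sw)\,g_2(\chi_\varphi)=(\partial_sw)\,g_2(\chi_\varphi)-\operatorname{Re}\big(\ii\partial w\wedge\bar\partial(\partial_s\varphi)\wedge g_2'(\chi_\varphi)\big),
\]
and define $\nabla_t$ in the same way. These operators obey the product and chain rules, and $\nabla_s\dot\varphi=\nabla_t\partial_s\varphi$. Integration by parts gives
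\begin{equation}\label{Transport}
\partial_s\int_Xw\,g_2(\chi_\varphi)=\int_X(\nabla_sw)\,g_2(\chi_\varphi),
\end{equation}
and likewise for $t$. Along an $\epsilon$-geodesic, $\nabla_t\dot\varphi=R$.

\begin{proof}[Proof of Theorem~\ref{MainThm3}]
Let $\psi_s$ be a path from $\varphi_0$ to $\varphi_1$, let $\epsilon\le1$, and let $\varphi(s,\cdot)$ be the $\epsilon$-geodesic from $\varphi_0$ to $\psi_s$. By uniqueness and the implicit function theorem, it is continuous and piecewise smooth in $s$. The function $Y=\partial_s\varphi$ satisfies $\LL Y=0$, so $|Y|\le\sup|\partial_s\psi|$. The constants $a,\delta$ in \eqref{Subsolution} can be chosen independently of $s$, so \eqref{Velocity} bounds $\dot\varphi$ uniformly in $s$ and $\epsilon$.

Fix $\eta>0$, and put
\[
\ell(x)=(x^2+\eta^2)^{p/2},\qquad E(s,t)=\int_X\ell(\dot\varphi)\,g_2(\chi_\varphi),\qquad W(s)=\int_0^1E(s,t)\,dt.
\]
Constants below may depend on $\eta$, $p$ and $\psi$, but not on $\epsilon$, $s$ or $t$. By \eqref{Transport} and Lemma~\ref{Acceleration},
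\begin{align}
\partial_tE&=\int_X\ell'(\dot\varphi)R\,g_2(\chi_\varphi)=O(\epsilon^2),\label{Speed}\\
\partial_sE&=\int_X\ell'(\dot\varphi)\nabla_tY\,g_2(\chi_\varphi)
=\partial_t\int_X\ell'(\dot\varphi)Y\,g_2(\chi_\varphi)-\int_X\ell''(\dot\varphi)YR\,g_2(\chi_\varphi).\notag
\end{align}
The last integral is also $O(\epsilon^2)$. We have $Y=0$ at $t=0$ and $Y=\partial_s\psi$ at $t=1$. Since $|\ell'|\le p\,\ell^{1-1/p}$, integration in $t$ and H\"older's inequality give
\[
W'(s)\le p\,E(s,1)^{1-1/p}\|\partial_s\psi\|_{p,\psi_s}+C\epsilon^2.
\]
By \eqref{Speed}, $E(s,1)\le W(s)+C\epsilon^2$, while $W\ge\eta^pV$. Hence $(W^{1/p})'\le\|\partial_s\psi\|_{p,\psi_s}+C\epsilon^2$, and
\[
\length_p(\varphi_\epsilon)\le W(1)^{1/p}\le W(0)^{1/p}+\length_p(\psi)+C\epsilon^2.
\]
At $s=0$ the two endpoints coincide, so $\dot\varphi=O(\epsilon^2)$ by \eqref{Subsolution} and \eqref{Velocity}. Thus $W(0)\to\eta^pV$ as $\epsilon\to0$. Letting $\epsilon\to0$, then $\eta\to0$, and taking the infimum over $\psi$, we get $\limsup_{\epsilon\to0}\length_p(\varphi_\epsilon)\le d_p(\varphi_0,\varphi_1)$. Each $\varphi_\epsilon$ is a path in $\HH$, so its length is at least $d_p(\varphi_0,\varphi_1)$. This proves the first assertion.

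Let $m$ be the maximum in the statement. Convexity in $t$ gives
\[
\dot\varphi_\epsilon|_{t=0}\le\varphi_1-\varphi_0\le\dot\varphi_\epsilon|_{t=1},
\]
so $\max\{E(1,0),E(1,1)\}\ge m$. By \eqref{Speed}, $E(1,t)\ge m-C\epsilon^2$ for all $t$. On the other hand, Minkowski's inequality gives $E(1,t)^{1/p}\le\|\dot\varphi_\epsilon\|_{p,\varphi_\epsilon}+\eta V^{1/p}$. Integrate in $t$, and let $\epsilon\to0$ and then $\eta\to0$. We obtain $m^{1/p}\le d_p(\varphi_0,\varphi_1)$.
\end{proof}

In particular, $d_p$ separates points, so it is a metric on $\HH$.

\section{Examples}\label{SecExamples}

For $f_2(x)=x^n$, equation \eqref{EpsGeodesic} is $\alpha^{n+1}=r_0^{n+1}\omega_\epsilon^{n+1}$ with $\alpha>0$. So the existence of smooth $\epsilon$-geodesics between K\"ahler potentials \cite{Chen}, which is an input in \cite{CGN}, is here a special case.

By Rolle's theorem, every monic polynomial with only real roots is right-Noetherian. For $\frac{n-2}2\pi<\vartheta<\frac n2\pi$, the polynomial $\operatorname{Im}\big(e^{-\ii\vartheta}(1+\ii x)^n\big)$ has $n$ real roots and a positive leading coefficient. After dividing by this coefficient and translating $x$, which adds a multiple of $\omega$ to $\chi$, it can serve as $f_2$. This is the supercritical LYZ case of \cite{CGN}.

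\end{document}
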